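\documentclass[a4paper,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{algorithm,algpseudocode}
\DeclareMathOperator{\LexBFS}{LexBFS}
\newcommand{\Build}{\textsc{Build}}
\newcommand{\Dissolve}{\textsc{Dissolve}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\begin{frontmatter}
\title{One LexBFS Sweep Suffices for Transitive Orientation and Modular Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repeated $\LexBFS^+$ sweeps on a cocomparability graph eventually produce a cocomparability ordering, but about $n/2$ sweeps may be needed. We show that one sweep is enough, provided that the search keeps $O(n)$ words of additional information. More precisely, during a single LexBFS, with ties broken arbitrarily, we compute the modular decomposition of any graph together with one integer per vertex. If the graph is a cocomparability graph, sorting by these integers gives a cocomparability ordering. A single LexBFS of the complement likewise gives a transitive orientation of a comparability graph. Both algorithms are deterministic, run in $O(n+m)$ time, use $O(n)$ words of working memory, and read each adjacency list only once. As a consequence, permutation graphs are recognized within the same time and memory, in three readings of the input.
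\end{abstract}
\end{frontmatter}

\section{Introduction}

Many graph classes are characterized by an ordering of their vertices, and a natural way to look for this ordering is to run a graph search. The model case is \emph{lexicographic breadth first search} (LexBFS), introduced by Rose, Tarjan and Lueker~\cite{RTL} to recognize chordal graphs. For other classes the search is run several times, and each \emph{sweep} uses the earlier ones to break its ties. For instance, $\LexBFS^+(\sigma)$ always picks the tied vertex that comes last in $\sigma$. With this rule or more elaborate ones, a constant number of sweeps recognizes unit interval graphs~\cite{Corneil}, cographs~\cite{BCHP} and interval graphs~\cite{COS,CLW}.

No such constant was known for \emph{cocomparability graphs}, the graphs whose complement has a transitive orientation. Here one looks for a \emph{cocomparability ordering}, in which $a\prec b\prec c$ and $ac\in E$ imply $ab\in E$ or $bc\in E$. Dusart and Habib~\cite{DH} proved that $n$ sweeps of $\LexBFS^+$ find one. Cao, Li and Wu recently determined the exact number.

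\begin{theorem}[\cite{CLW}]\label{thm:CLW}
Let $\sigma_1$ be a LexBFS ordering of a cocomparability graph on $n$ vertices, and let $\sigma_{i+1}=\LexBFS^+(\sigma_i)$. Then $\sigma_{\lceil n/2\rceil}$ is a cocomparability ordering. This bound is tight for $n\neq3$.
\end{theorem}

Charbit, Habib, Mouatadid and Naserasr~\cite{CHMN} studied the cycle in which this sequence ends. They proposed a simple algorithm for transitive orientation: sweep the complement until the orderings repeat with period two. Its termination rests on a conjecture of Dusart and Habib, and by Theorem~\ref{thm:CLW} it does not run in linear time in any case. We do not address that conjecture, but the question behind it: how many sweeps does a transitive orientation really need?

Our answer is one, if the search may keep a constant number of words per vertex and sort the vertices at the end. The same sweep also yields the modular decomposition.

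\begin{theorem}\label{thm:main}
There are two deterministic algorithms which, on a graph with $n$ vertices and $m$ edges, run in $O(n+m)$ time, use $O(n)$ words of working memory, read each adjacency list once, and behave as follows.
\begin{enumerate}[(i)]
\item The first reads the lists in the order of an arbitrary LexBFS of its input $G$. It returns the modular decomposition tree of $G$, and an ordering that is a cocomparability ordering whenever $G$ is a cocomparability graph.
\item The second reads the lists in the order of an arbitrary LexBFS of the complement of its input $H$. It returns an ordering such that, whenever $H$ is a comparability graph, directing every edge from left to right is a transitive orientation of $H$.
\end{enumerate}
\end{theorem}

Linear time alone is not new. It was obtained for modular decomposition in~\cite{CH,MS99}, and for transitive orientation by McConnell and Spinrad~\cite{MS99}, with algorithms that are known for their difficulty. The search for lighter algorithms has followed two lines. Partition refinement~\cite{HMPV,MS00} is simple, but it may return to an adjacency list a logarithmic number of times, and it takes $O(n+m\log n)$ time. The later linear-time algorithms for modular decomposition~\cite{DGM,CHPT}, and that of Tedder~\cite{Tedder} for orienting prime comparability graphs, redistribute the edges among subproblems and so work in $\Theta(n+m)$ memory. For neither problem do we know an earlier linear-time algorithm that works in $O(n)$ words, or one that reads the input only once. In Theorem~\ref{thm:main}, the time is proportional to the size of the input and the memory to the size of the output. Like the earlier linear-time algorithms, ours do not test whether a transitive orientation exists.

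The closest work is that of Corneil, Habib, Paul and Tedder~\cite{CHPT} and of Tedder~\cite{Tedder}, from which we take the recursion on the \emph{slices} of a LexBFS. Updating a decomposition tree by marking a neighbourhood goes back to~\cite{CPS,MuS}, and inserting the vertices in LexBFS order was used in~\cite{KM,GPTC}. We add three ideas. First, we insert a whole slice at a time. It then always lands at the top of the tree, and the update has only two cases. Second, we represent an orientation by one integer per node, and the sign of one scalar product tells whether a node must be reversed. Third, for comparability graphs we postpone these signs by means of a sparse system of parity equations, which avoids a union--find structure.

The paper is organized as follows. After the notations below, Section~\ref{sec:slices} describes how a slice changes the modular decomposition. Section~\ref{sec:algo} gives the algorithm and proves it correct. Section~\ref{sec:classes} implements it for cocomparability and comparability graphs, and derives the recognition of permutation graphs. Section~\ref{sec:conclusion} discusses further questions.

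\subsection{Notations}
Graphs are finite and simple. We write $N(v)$ for the neighbourhood of $v$, $G[Y]$ for an induced subgraph and $\overline G$ for the complement. A \emph{co-component} of $G$ is a connected component of $\overline G$, and $G$ is \emph{co-connected} if it has only one. A \emph{module} is a nonempty set $M$ such that each vertex outside $M$ is adjacent to all of $M$ or to none of it.

We view a transitive orientation of $\overline G$ as a strict partial order $<$ whose comparable pairs are the non-edges of $G$. For two sets, $Y<Y'$ means that $a<b$ for all $a\in Y$ and $b\in Y'$. Every linear extension of $<$ is a cocomparability ordering of $G$.

The input is given by read-only adjacency lists on the vertex set $\{1,\dots,n\}$, and a word has $O(\log n)$ bits.

\section{LexBFS, Slices and Modules}\label{sec:slices}

LexBFS compares two unvisited vertices by looking at the first visited vertex adjacent to exactly one of them, and gives priority to its neighbour. If there is no such vertex, the two are \emph{tied}. At each step it visits a vertex of highest priority.

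Fix a LexBFS ordering $\sigma$ of $G$. The \emph{slice} of a vertex $y$ is the set $S$ of vertices of highest priority at the moment $y$ is chosen. Its vertices have the same neighbours before $y$, and they keep priority over all other unvisited vertices. Hence $S$ is an interval of $\sigma$ that starts at $y$ and contains the slice of each of its vertices. It follows that $S\setminus\{y\}$ is partitioned into consecutive slices, which we call the \emph{subslices} of $S$. If $y$ has neighbours in $S$, they form the first subslice. No other subslice contains a neighbour of $y$.

We use the following notation throughout. Let $Z$ be a subslice of $S$ that contains no neighbour of $y$, and let $z$ be its first vertex. The \emph{prefix} $P$ is the set of vertices of $S$ that precede $Z$, and
\[
A=P\cap N(z),\qquad U=P\setminus A .
\]
Thus $y\in U$, and every vertex of $Z$ is adjacent to all of $A$ and to none of $U$. A subset of $P$ is \emph{full} if it is contained in $A$, \emph{void} if it is contained in $U$, and \emph{mixed} otherwise. Full and void sets are \emph{uniform}.

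All that we need from LexBFS is the following form of a standard property; see for instance~\cite{Tedder}.

\begin{lemma}\label{lem:connected}
Every vertex of $P\setminus\{y\}$ has an earlier neighbour in $U$. Consequently, $G[Y]$ is connected whenever $U\subseteq Y\subseteq P$.
\end{lemma}
\begin{proof}
A vertex $u\in P\setminus\{y\}$ lies in a subslice $Z'$ that precedes $Z$. When the first vertex of $Z'$ was chosen, $u$ had strictly higher priority than $z$. So some vertex $w$ visited before $Z'$ is adjacent to $u$ and not to $z$. The vertices before $y$ do not distinguish $u$ from $z$, so $w\in P$, and therefore $w\in U$. Repeating this step leads from any vertex of $Y$ to $y$ through $U$.
\end{proof}

We now recall the \emph{modular decomposition tree} of $G$. Its nodes are sets of vertices, its root is $V(G)$, and its leaves are the singletons. Let $M$ be a node with $|M|\ge2$. If $G[M]$ is disconnected, then $M$ is \emph{parallel} and its children are the components of $G[M]$. If $G[M]$ is not co-connected, then $M$ is \emph{series} and its children are the co-components. Otherwise $M$ is \emph{prime}; the maximal proper modules of $G[M]$ then partition $M$, and they are its children. Series and parallel nodes are \emph{degenerate}.

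\begin{theorem}[Gallai~\cite{Gallai}]\label{thm:gallai}
\begin{enumerate}[(a)]
\item The modules of $G$ are the nodes of its tree and the unions of children of a degenerate node.
\item Let $<$ be a transitive orientation of $\overline G$. If $C,C'$ are children of the same node with no edge between them, then $C<C'$ or $C'<C$.
\item Starting from $<$, at each prime node keep or reverse all the comparisons between different children, and at each parallel node replace them by any linear order on the children. The result is again a transitive orientation of $\overline G$.
\end{enumerate}
\end{theorem}

The next lemma gives the tree of $G[P\cup Z]$ from those of $G[P]$ and $G[Z]$. Let $R$ be the union of the co-components of $G[P]$ that meet $U$, and let $X=R\cup Z$.

\begin{lemma}[The Insertion Lemma]\label{lem:insertion}
The co-components of $G[P\cup Z]$ are $X$ and the full co-components of $G[P]$. Moreover:
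\begin{enumerate}[(i)]
\item If $R=U$, then $X$ is parallel, and its children are $R$ and the components of $G[Z]$.
\item If $R\neq U$, then $X$ is prime, and its children are $Z$ and the maximal uniform modules of $G[R]$. Every transitive orientation of $\overline G$ satisfies $U<Z$ or $Z<U$. If $U<Z$, there are no $a\in A$ and $u\in U$ with $a<u$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is no edge between $U$ and $Z$, and each co-component inside $R$ meets $U$. So $G[X]$ is co-connected. A full co-component is adjacent to all the rest of $P\cup Z$. This proves the first assertion. By Lemma~\ref{lem:connected}, $G[R]$ is connected, and (i) follows.

Suppose that $R\ne U$. Some vertex of $R$ is adjacent to all of $Z$, so $G[X]$ is connected and $X$ is prime. The set $Z$ is a module of $G[X]$. Let $M$ be a module of $G[X]$ that strictly contains $Z$. Any vertex of $U$ with a neighbour in $M$ belongs to $M$, since it is not adjacent to $z$. By Lemma~\ref{lem:connected}, $M$ therefore meets $U$, and since $G[U]$ is connected, $M$ contains $U$. The vertices of $X\setminus M$ thus lie in $A$. They are adjacent to $z$, hence to all of $M$. As $G[X]$ is co-connected, $M=X$.

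So $Z$ is a child of $X$, and the other children are the maximal modules of $G[X]$ contained in $R$. A subset of $R$ is a module of $G[X]$ exactly when it is a uniform module of $G[R]$.

Now let $<$ be a transitive orientation of $\overline G$. By Theorem~\ref{thm:gallai}(b), applied to $G[X]$, each vertex of $U$ is below all of $Z$ or above all of $Z$. Adjacent vertices $u,u'\in U$ cannot satisfy $u<z<u'$. Since $G[U]$ is connected, $U<Z$ or $Z<U$. Finally, $a<u<z$ is impossible when $a$ is adjacent to $z$.
\end{proof}

We speak of a \emph{parallel insertion} in case (i) and of a \emph{prime insertion} in case (ii).

\section{The Algorithm}\label{sec:algo}

We compute the tree of each slice by inserting its subslices in order. Every child $C$ of a prime node carries an integer \emph{weight} $\delta(C)$. Its purpose is to count the other vertices of the node that are below $C$, minus those that are above $C$.

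In Algorithms~\ref{alg:build} and~\ref{alg:dissolve}, a union of two or more children of a degenerate node is treated as a node of the same type, with these children. This applies in particular to $R$. All subtrees that are not mentioned are kept, together with their weights.

\begin{algorithm}[H]
\caption{$\Build(S)$: the weighted tree of the slice $S$}\label{alg:build}
\begin{algorithmic}[1]
\State $T\gets$ the leaf $\{y\}$, where $y$ is the first vertex of $S$
\For{each subslice $Z$ of $S$, in order}
 \State $\Build(Z)$
 \If{$Z$ is adjacent to $y$}
  \State $T\gets$ series node on $\{y\}$ and the co-components of $G[Z]$
 \Else
  \If{$R=U$}
   \State $X\gets$ parallel node on $R$ and the components of $G[Z]$
  \Else
   \State $X\gets$ prime node on $Z$ and the pieces of $\Dissolve(R,0)$
   \State $\delta(Z)\gets|U|$
   \For{each piece $(C,d)$}
    \State $\delta(C)\gets d-|Z|$ if $C$ is void, and $\delta(C)\gets d$ if $C$ is full
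   \EndFor
  \EndIf
  \State replace $R$ by $X$ in $T$
 \EndIf
\EndFor
\State \Return $T$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\Dissolve(M,d)$}\label{alg:dissolve}
\begin{algorithmic}[1]
\If{$M$ is uniform}
 \State output the \emph{piece} $(M,d)$
\ElsIf{$M$ is prime}
 \State $\eta\gets+1$ if $\sum_{C\text{ child of }M}\delta(C)\,|C\cap A|\ge0$, and $\eta\gets-1$ otherwise
 \State call $\Dissolve(C,\,d+\eta\,\delta(C))$ for each child $C$ of $M$
\Else
 \State list the nonempty \emph{parts} $C_1,\dots,C_p$ of $M$ in this order: the union of the void children, each mixed child, the union of the full children
 \State if $M$ is series, call $\Dissolve(C_i,d)$ for each $i$
 \State if $M$ is parallel, call $\Dissolve\big(C_i,\,d+\sum_{j<i}|C_j|-\sum_{j>i}|C_j|\big)$ for each $i$
\EndIf
\end{algorithmic}
\end{algorithm}

After $\Build(V(G))$, we order the children of each parallel node arbitrarily. Each of them receives as weight the total size of its earlier siblings minus that of its later siblings. The children of series nodes, and the root, receive weight $0$. The \emph{score} of a vertex is the sum of the weights of the nodes that contain it.

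\begin{theorem}\label{thm:correct}
For every graph $G$, $\Build(V(G))$ returns the modular decomposition tree of $G$. If $G$ is a cocomparability graph, then there is a transitive orientation of $\overline G$ in which the score of each vertex is the number of vertices below it minus the number above it. Sorting the vertices by score gives a cocomparability ordering.
\end{theorem}

As an example, take the domino with edges $ab,ac,bd,cd,ce,df,ef$ and the LexBFS ordering $c,a,d,e,b,f$. The subslices of the whole vertex set are $\{a,d,e\}$, $\{b\}$ and $\{f\}$. Inserting $b$ creates a prime node with children $e,\,c,\,\{a,d\},\,b$ and weights $-3,-1,1,2$. For $f$ we have $A=\{d,e\}$. The sum in line~4 of Algorithm~\ref{alg:dissolve} is $1-3<0$, so this node is reversed. The vertices $a,b,c,d,e,f$ end with the scores $-3,-3,0,0,3,3$.

Before proving the theorem, we make the meaning of the weights precise. Suppose that $G$ is a cocomparability graph, and fix a transitive orientation $<$ of $\overline G$. For $v\in Y\subseteq V(G)$, let
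\[
s_Y(v)=|\{u\in Y:u<v\}|-|\{u\in Y:v<u\}| .
\]
If $C$ is a child of a node $M$, then by Theorem~\ref{thm:gallai}(b) the difference $s_M(v)-s_C(v)$ is the same for all $v\in C$. We denote it by $s_M(C)$. The weights at a prime node $M$ are \emph{correct} if $\delta(C)=s_M(C)$ for all its children, or $\delta(C)=-s_M(C)$ for all its children.

For a prime insertion, let $q_Z=+1$ if $U<Z$ and $q_Z=-1$ if $Z<U$. By the Insertion Lemma, applied to $<$ or to its reverse,
\begin{equation}\label{eq:cross}
\text{for nonadjacent $u\in U$ and $a\in A$:}\qquad u<a\iff q_Z=+1 .
\end{equation}

\begin{lemma}[The Sign Lemma]\label{lem:sign}
If $M$ is a mixed prime node of the tree of $G[R]$, then
$q_Z\sum_C s_M(C)\,|C\cap A|>0$, where $C$ ranges over the children of $M$.
\end{lemma}
\begin{proof}
The sum equals $\sum\big(\mathbf 1_A(w)-\mathbf 1_A(v)\big)$, taken over the pairs $v<w$ that lie in different children of $M$. By~\eqref{eq:cross}, each term is $0$ or $q_Z$. Since $G[M]$ is co-connected and its children are modules, these pairs form a connected graph on $M$. As $M$ is mixed, one of them has an end in $A$ and an end in $U$, and its term is not $0$.
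\end{proof}

\begin{lemma}\label{lem:dissolve}
Let $M$ be a node of the tree of $G[R]$. The pieces of $\Dissolve(M,0)$ are the maximal uniform modules of $G[M]$. If $G$ is a cocomparability graph and the weights in the subtree of $M$ are correct, then each piece $(C,d)$ satisfies $s_M(v)-s_C(v)=q_Z\,d$ for all $v\in C$.
\end{lemma}
\begin{proof}
The pieces are uniform modules that partition $M$. By Theorem~\ref{thm:gallai}(a), a uniform module inside a mixed node lies in one child if the node is prime, and in one part if it is degenerate. By induction it lies in a piece. This proves the first assertion.

For the second, reverse $<$ if necessary so that $q_Z=+1$. It suffices to show that when a call on a mixed node $M'$ makes a call on $C$, it increases $d$ by $s_{M'}(v)-s_C(v)$ for all $v\in C$; the sum of these increments telescopes.

If $M'$ is prime, the Sign Lemma shows that $\eta\,\delta(C)=s_{M'}(C)$. If $M'$ is series, vertices in different parts are incomparable, and the increment is $0$. If $M'$ is parallel, then $<$ orders its children linearly. By~\eqref{eq:cross}, every child above a child that meets $A$ is full. So the void children come first, then at most one mixed child, then the full children. Hence $C_1<\dots<C_p$, and the increment is the required one.
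\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
The tree is the right one by induction, using the Insertion Lemma and the first part of Lemma~\ref{lem:dissolve}. This does not depend on the weights.

Let $G$ be a cocomparability graph. Correctness of the weights at a node depends only on the restriction of $<$ to that node, so we need only check each new prime node $X$. For a piece $C$ and $v\in C$,
\begin{equation}\label{eq:update}
s_X(C)=s_R(v)-s_C(v)-
\begin{cases}q_Z|Z|&\text{if $C$ is void,}\\0&\text{if $C$ is full,}\end{cases}
\qquad\text{and}\qquad s_X(Z)=q_Z|U| .
\end{equation}
By Lemma~\ref{lem:dissolve}, the weights assigned at $X$ are these numbers multiplied by $q_Z$. So they are correct.

In the final tree, reverse $<$ at the prime nodes where $\delta=-s_M$, and use the chosen orders at the parallel nodes. By Theorem~\ref{thm:gallai}(c), this gives a transitive orientation $<'$ of $\overline G$. The weight of every child $C$ of every node $M$ is now $s_M(C)$, computed for $<'$. So the score of $v$ telescopes to $s_{V(G)}(v)$, computed for $<'$. By transitivity, $u<'v$ implies that $u$ has a smaller score than $v$. Sorting by score therefore gives a linear extension of $<'$.
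\end{proof}

On every input, an immediate induction gives $|\delta(C)|\le|M\setminus C|$ for each child $C$ of a node $M$. So all the numbers we use fit in $O(1)$ words, and the scores are computed and bucket sorted in $O(n)$ time.

\section{One Sweep in Linear Time}\label{sec:classes}

We now prove Theorem~\ref{thm:main}, beginning with what its two parts have in common.

\medskip\noindent\emph{Reading the input.}
We run LexBFS by partition refinement~\cite{HMPV}. The unvisited vertices are kept in an ordered list of classes, with their sizes, and the first class is the current slice. Visiting a vertex reads its list once, and moves its neighbours in each class just in front of that class. Moving them just behind the class gives a LexBFS of the complement instead. Either search takes $O(n+m)$ time and $O(n)$ words.

The call $\Build(S)$ starts by visiting $y$. It then calls itself on the first class until $|S|$ vertices have been visited. When the first vertex $z$ of a subslice is visited, we save the entries of its list that lie in the prefix $P$, which is an interval of $\sigma$. These \emph{marked} vertices are all that the insertion of $Z$ will need from the input. The prefixes of the pending calls are disjoint, so the saved lists occupy $O(n)$ words in total. The trees of these calls also have $O(n)$ nodes in total.

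\medskip\noindent\emph{Marking.}
A node stores its type, size, weight, parent and a doubly linked list of children. Let $B$ be the marked set. We climb from the marked leaves, stopping at nodes already seen. This finds the nodes that meet $B$, and lists for each of them the children that meet $B$. A traversal of these nodes then counts their marked vertices. At most $2|B|$ nodes are contained in $B$, and the other nodes found are mixed. So marking takes time proportional to $|B|$ plus the number of mixed nodes.

\medskip\noindent\emph{Degenerate nodes.}
To dissolve a degenerate node, we detach the children that meet $B$ and reuse its record for the union of the others. This takes $O(1)$ time, plus $O(1)$ for each detached child, which we charge to marking. Let $\Psi$ be the sum, over all degenerate nodes in memory, of the number of children minus one. A mixed degenerate node has at least two parts, so dissolving it decreases $\Psi$. The number of degenerate nodes ever dissolved is therefore at most the total increase of $\Psi$.

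\subsection{Cocomparability graphs}

Here the input is $G$, and the marked set is $A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
There are $n-1$ subslices in all, one for each vertex but the first. Line~5 of Algorithm~\ref{alg:build} takes $O(1)$ time, since we add $\{y\}$ to the root of the tree of $Z$ if that root is series, and create a new root otherwise. The same holds for line~8 once $R$ is a node. Each of these steps increases $\Psi$ by one. Grouping children of the root into $R$ does not change $\Psi$. So fewer than $n$ degenerate nodes are ever dissolved.

The edges between $A$ and $Z$ are different for different insertions. Hence the sum of $|A|$ over all insertions is at most $m$. So is the sum of $|Z|$ over the prime insertions, since $A\ne\emptyset$ for these.

Let $k$ be the number of co-components in $R$. We form $R$ in $O(1+|A|+k)$ time by scanning the children of the root, if it is series. Suppose that $k\ge2$. At least $|R|-1$ edges join different co-components of $R$. After the insertion these edges lie inside the co-connected set $X$, so they never again join different co-components of a prefix. Hence the sum of $|R|$ over all insertions with $k\ge2$ is $O(m)$. This pays for the terms $k$.

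Now consider a prime insertion with $k=1$. Then $G[R]$ is connected, co-connected and has more than one vertex, so $R$ is a prime node. We update it \emph{in place}, as follows. We compute $\eta$ from the children that meet $A$, and we store all the new weights multiplied by $\eta$. This preserves their correctness. So a uniform child $C$ starts from its old weight, and a mixed child $C$ is replaced by the pieces $(C',d)$ of $\Dissolve(C,0)$, which start from $\delta(C)+\eta d$. It remains to subtract $\eta|Z|$ from the void pieces and to add the child $Z$, with weight $\eta|U|$. For the subtraction, each prime node keeps an offset that is implicitly added to the weights of all its children. We decrease the offset by $\eta|Z|$, and add $\eta|Z|$ to the at most $|A|$ full pieces. The void children of $R$ are never touched, and we regard $X$ as the same node as $R$.

Every other mixed prime node $M$ is dissolved in $O(|M|)$ time, not counting recursive calls, and then disappears. It was created by an insertion with $k\ge2$, and it has grown only by updates in place. So $|M|$ is the value of $|R|$ at its creation, plus the sizes of the subslices $Z$ inserted in it. By the bounds above, the sum of $|M|$ over all these nodes is $O(m)$.

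In an insertion, every mixed node is dissolved, except possibly the root and the node updated in place. So marking also takes $O(n+m)$ time in total. Theorem~\ref{thm:correct} completes the proof.
\end{proof}

If the final ordering should itself be a LexBFS ordering, as in~\cite{DH,CHMN}, one more sweep is enough.

\begin{corollary}
Let $G$ be a cocomparability graph and let $\rho$ be the ordering returned by Theorem~\ref{thm:main}(i). Then $\LexBFS^+(\rho)$ is a cocomparability ordering. Thus two sweeps and $O(n+m)$ time give an ordering that is both a LexBFS ordering and a cocomparability ordering.
\end{corollary}
\begin{proof}
A $\LexBFS^+$ sweep takes linear time, and it maps cocomparability orderings to cocomparability orderings~\cite{CDHK}.
\end{proof}

\subsection{Comparability graphs}

Now the input is $H$, with $m$ edges, and we run the algorithm on $G=\overline H$. The marked set is $U$. All pairs between $U$ and $Z$ are edges of $H$, and these edges are different for different insertions. Since $U$ and $Z$ are nonempty,
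\begin{equation}\label{eq:budget}
\sum_{\text{insertions}}\big(|U|+|Z|\big)\le2m .
\end{equation}

The new difficulty is that an insertion may merge several large prime co-components while using few edges of $H$. We then cannot afford to reverse their weights, or even to update their parent pointers. So we keep these nodes in an implicit form.

We describe the method when $H$ is a comparability graph, with a fixed transitive orientation $<$. The algorithm treats the signs $q_Z$ as unknowns. On other inputs the equations below may be inconsistent, and we simply ignore conflicts. This affects neither the tree nor the bounds on time and memory.

A prime co-component $D$ of a current prefix is \emph{open}. It has no record of its own. Its children have no parent, carry no weight, and are flagged as \emph{loose}. The other co-components are leaves or parallel nodes, and they have no parent either. In particular, line~5 of Algorithm~\ref{alg:build} requires no work. For each open node $D$ we store three kinds of \emph{items}.
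\begin{enumerate}[(O1)]
\item \emph{Arcs} $(a,b,Z)$, where $ab\in E(H)$, and $a<b$ if and only if $q_Z=+1$. Ignoring directions, they form a connected graph with vertex set $D$.
\item For each $v\in D$, a list of \emph{terms} $(d,Z)$ such that $\sum d\,q_Z=s_D(C)$, where $C$ is the child of $D$ that contains $v$.
\item \emph{Equations} $q_Z=\pm q_{Z'}$, all of them true. They form a connected graph on a set of unknowns that includes those of (O1) and (O2).
\end{enumerate}
Different open nodes have disjoint sets of unknowns. Arcs and equations are kept in doubly linked incidence lists.

Given the vertex set of an open node $D$, we can \emph{close} it. We give the value $+1$ to one unknown occurring in a term, and solve the equations by a graph search. By (O3), the solution is the true one or its negative. We create a record for $D$, find its children by climbing from its vertices, and evaluate their weights by (O2). These weights are correct. We then discard the items of $D$. The time is $O(|D|)$ plus the number of items discarded.

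To \emph{gather} some co-components means to put them under a new series node, if there are at least two. A subslice $Z$ is inserted as follows.

\begin{enumerate}
\item Close the open nodes inside $Z$, which are the components of the arcs in $Z$. Gather the co-components of $G[Z]$. This gives the ordinary weighted tree of $Z$.

\item For each $u\in U$, scan the arcs at $u$. Delete each arc whose other end is in $U$, and \emph{stop} at the first arc whose other end $a$ is in $A$. If that arc is $(u,a,Z')$, record $q_Z=q_{Z'}$. If it is $(a,u,Z')$, record $q_Z=-q_{Z'}$.

\item Consider the graph formed by the arcs just deleted. Each of its components in which no vertex stopped is an open node; close it. Then mark the nodes that meet $U$, and gather the void co-components of $G[P]$.

\item If no vertex stopped and no parallel co-component is mixed, perform a parallel insertion. Otherwise, make $X$ an open node by the next two steps.

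\item For each mixed parallel co-component $D$, choose $u_0\in D\cap U$ and $a_0\in D\cap A$ in different children of $D$. For each $a\in D\cap A$, add the arc $(u_0,a,Z)$ if $a$ and $u_0$ are in different children, and the arc $(a,a_0,Z)$ otherwise. Finally, add the arcs $(u,z,Z)$ for all $u\in U$, and $(y,v,Z)$ for all $v\in Z$.

\item Call $\Dissolve(M,0)$ on each mixed node $M$ that has no parent. For each piece $(C,d)$ with $d\ne0$, give the term $(d,Z)$ to every vertex of $C$. Give the term $(-|Z|,Z)$ to every vertex of $U$, and $(|U|,Z)$ to every vertex of $Z$. Flag as loose the pieces, the root of $Z$, and the union of the void co-components if there are any.
\end{enumerate}
After the last insertion, we apply Step~1 to $V(G)$.

\begin{lemma}\label{lem:open}
These steps compute the tree of the Insertion Lemma, and they preserve (O1)--(O3).
\end{lemma}
\begin{proof}
Let $D$ be an open node in $P$ that meets $U$. If $D$ is void, Step~2 deletes all its arcs and none of its vertices stops. By (O1), it is one of the components closed in Step~3. Conversely, if no vertex of a component stopped, then all arcs at its vertices were deleted, so the component is a whole open node.

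If $D$ is mixed, then by (O1) some arc joins $D\cap U$ to $D\cap A$. So some vertex of $D$ stops, and an equation links $q_Z$ to an unknown of $D$. This equation is true by~\eqref{eq:cross}. It follows that Step~4 tests exactly whether $R=U$, and that (O3) holds for $X$.

The children of $X$ are $Z$, the union of the void co-components, the uniform children of the mixed open nodes, and the pieces found in Step~6. These are the children produced by Algorithm~\ref{alg:build}.

We check (O1). In Step~5, the vertices $u_0,a_0$ exist: take any $u\in D\cap U$ and $a\in D\cap A$, and if they are in the same child, replace one of them by a vertex of another child. The arcs $(u_0,a,Z)$ have the required meaning by~\eqref{eq:cross}. So do the arcs $(a,a_0,Z)$, by Theorem~\ref{thm:gallai}(b), since $a$ is then in the same child as $u_0$. The remaining new arcs express the definition of $q_Z$, and they connect $U\cup Z$. Every vertex of $R\cap A$ lies in a mixed co-component. If this co-component is parallel, the new arcs join the vertex to $u_0$. If it was open, an old path of arcs joins the vertex to a first vertex of $U$, and no arc of this path has been deleted. So the arcs form a connected graph on $X$.

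Finally, different co-components of $R$ are incomparable. Let $C$ be a child of $X$ other than $Z$, and let $v\in C$. Then $s_R(v)-s_C(v)$ is the sum of the old terms of $v$, if any, plus $q_Z\,d$ if $(C,d)$ is a piece of Step~6, by Lemma~\ref{lem:dissolve}. Thus (O2) follows from~\eqref{eq:update}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:open}, we obtain the tree of $G$ with correct weights. As in Theorem~\ref{thm:correct}, sorting by score gives a linear extension of a transitive orientation of $\overline G=H$. It remains to bound the time and memory.

We allow $O(|M|)$ time for each prime or parallel node $M$ that is dissolved. This covers the arcs of Step~5 inside $M$. It also covers the terms $(d,Z)$ of Step~6, because the pieces are disjoint and a piece with $d\neq0$ lies inside such a node.

A prime node is dissolved only after it has been closed, and at most once. When it is closed during an insertion, it lies in $U$ or in $Z$. By~\eqref{eq:budget}, the total size of these nodes is $O(m)$.

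When a parallel node $M$ is dissolved, at least $|M|-1$ edges of $H$ join different parts of $M$. From then on, the smallest node that contains both ends of such an edge is prime. Indeed, a later insertion either leaves that prime node intact, or puts the two ends in different children of a new prime node. So each edge is counted once, and the total size of the dissolved parallel nodes is $O(m)$.

An insertion increases $\Psi$ by $O(|U|+|Z|)$, so $O(m)$ series nodes are dissolved. Every mixed node found by marking is dissolved. All other work in an insertion takes $O(|U|+|Z|)$ time, plus $O(1)$ for each item deleted. Hence $O(m)$ items are created, and the total time is $O(n+m)$.

To bound the memory, we \emph{compress} whenever there are more than $4n$ items after an insertion. In each open node, we solve the equations in terms of one unknown, rewrite all arcs and terms with this unknown, and discard the equations. We then add up the terms of each vertex, and keep only a spanning tree of the arcs. This preserves (O1)--(O3). The open nodes are disjoint, so at most $2n$ items remain. The time of a compression is therefore proportional to the number of items it removes. Since an insertion creates $O(n)$ items, the memory is $O(n)$ words at all times.
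\end{proof}

\subsection{Permutation graphs}

A graph is a \emph{permutation graph} if there are two orderings of its vertices that disagree exactly on its edges. Pnueli, Lempel and Even~\cite{PLE} proved that these are the graphs $G$ such that $G$ and $\overline G$ both have transitive orientations. Moreover, for any such orientations $Q'$ of $G$ and $Q$ of $\overline G$, the union of $Q$ with $Q'$ and the union of $Q$ with the reverse of $Q'$ are linear orders.

\begin{corollary}
Permutation graphs can be recognized, and a representation found, in $O(n+m)$ time and $O(n)$ words of working memory, reading each adjacency list three times.
\end{corollary}
\begin{proof}
Run both algorithms of Theorem~\ref{thm:main} on $G$, and let $s$ and $s'$ be the scores they compute. If $G$ is a permutation graph, then by Theorem~\ref{thm:correct} the positions of $v$ in the two linear orders above are
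\[
\pi_\pm(v)=\tfrac12\big(n+1+s(v)\pm s'(v)\big).
\]
We check that $\pi_+$ and $\pi_-$ are orderings. With a third reading, we check that they disagree on every edge. We then count the pairs on which they disagree by insertion sort, stopping after $m+1$ exchanges. We accept if there are exactly $m$ such pairs. All these checks succeed on a permutation graph, and if they succeed then $\pi_+,\pi_-$ represent $G$.
\end{proof}

\section{Conclusion \& Perspectives}\label{sec:conclusion}

A single LexBFS sees enough of a graph to decompose it and to orient it, and it needs to remember only $O(n)$ words of what it has seen. This gives the kind of orientation algorithm sought in~\cite{CHMN}, in linear time and independently of the long-run behaviour of $\LexBFS^+$. Since the lists are read once, a graph stored on disk can be processed with only $O(n)$ words in main memory.

Our final ordering is not the order in which the vertices are visited. It is computed from the weighted tree. This is why Theorem~\ref{thm:main} is compatible with Theorem~\ref{thm:CLW}, and with the lower bounds of~\cite{CLW} for restricted two-sweep algorithms.

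The only property of LexBFS that we used, beyond the nesting of slices, is Lemma~\ref{lem:connected}, which holds in every graph. It is natural to try it on other decompositions. The split decomposition can already be built by inserting single vertices in LexBFS order~\cite{GPTC}.

\begin{question}
Can the split decomposition be computed in one sweep, in linear time and with $O(n)$ words of working memory?
\end{question}

\end{document}
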